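\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{exa}{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Oo}{\mathcal O}
\newcommand{\mmm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\pair}[1]{\langle#1\rangle}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Spec}{Spec}
\let\phi=\varphi
\let\epsilon=\varepsilon

\title{Jumping numbers of a hypersurface\\ from the contacts of its roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

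\begin{document}
\maketitle

\begin{abstract}
The formula of J\"arvilehto and Naie for the jumping numbers of a plane
branch is extended to quasi-ordinary hypersurfaces of any dimension,
irreducible or not. This leads to a formula for an arbitrary reduced
hypersurface in terms of a resolution of its discriminant, which is
combinatorial for surfaces in $\CC^3$. In characteristic $p$, apart from
finitely many primes, the unibranch formula describes the test ideals if
and only if $p$ is congruent to $1$ modulo an explicit integer.
\end{abstract}

J\"arvilehto \cite{Ja} and Naie \cite{Na} expressed the jumping numbers of
a plane branch through the generators of its semigroup. Their arguments
take place on the exceptional curves of a resolution and belong to
dimension two. Here we work with the roots of a Weierstrass polynomial
instead, and obtain formulas in every dimension.

Let $H\subset\CC^{d+1}$ be a reduced germ defined by a Weierstrass
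polynomial $f\in\CC\{x_1,\dots,x_d\}[y]$. It is {\it quasi-ordinary} if the
discriminant of $f$ is a monomial times a unit, as happens for every plane
curve. If $H$ is quasi-ordinary and unibranch, we show
(Theorem~\ref{th:semigroup}) that its jumping numbers less than $1$ are the
elements less than $1$ of
\begin{equation}\label{eq:main}
 \bigcup_{i=1}^d\bigcup_{j=1}^g
 \bigg\{\frac1{e_j}\Big(k+\frac a{q_{ij}}+\frac b{n_j}\Big)\ \bigg|\
 0\le k<e_j,\ \ a,b\ge1,\ \ \frac a{q_{ij}}+\frac b{n_j}\le1\bigg\}.
\end{equation}
Here $k,a,b$ are integers and the other symbols are defined as follows. Let
$\lambda_1<\dots<\lambda_g$ in $\QQ^d$ be the characteristic exponents of
$f$. The semigroup of $H$ is generated by $\NN^d$ and the vectors
$\gamma_1=\lambda_1$, $\gamma_{j+1}=n_j\gamma_j+\lambda_{j+1}-\lambda_j$,
where
\[
 M_0=\ZZ^d,\quad M_j=M_{j-1}+\ZZ\lambda_j,\quad n_j=[M_j:M_{j-1}],
 \quad e_j=n_{j+1}\cdots n_g .
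\]
The $i$th coordinates of $M_{j-1}$ form a group $r_{ij}^{-1}\ZZ$, and
$q_{ij}=r_{ij}n_j\gamma_{j,i}\in\NN$. Pairs with $q_{ij}=0$ are omitted.
For $d=1$, (\ref{eq:main}) is the main theorem of \cite{Na}.

We then remove both hypotheses on $H$. Theorem~\ref{th:qo} gives a closed
formula for every reduced quasi-ordinary hypersurface.
Theorem~\ref{th:general} treats every reduced hypersurface. For a surface in
$\CC^3$ it gives the jumping numbers through intersection numbers on a
resolution of the discriminant curve. For $d\ge3$ it gives a sum of Euler
characteristics on a resolution of the discriminant, which we do not reduce
to combinatorics. Finally, Theorem~\ref{th:p} decides, apart from finitely
many primes, in which characteristics the ideals behind (\ref{eq:main}) are
the test ideals.

The key step is Proposition~\ref{p:key}: a multiplier ideal of a
quasi-ordinary hypersurface is cut out by conditions along the $d$
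coordinate hyperplanes, one hyperplane at a time. Along each of them the
ideal is measured by piecewise linear functions $\Phi_m(\xi)$, introduced in
\S\,\ref{s:prelim}. The four theorems are proved in
\S\S\,\ref{s:qo}--\ref{s:p}, and Proposition~\ref{p:key} in the last
section.

Hyry and J\"arvilehto \cite{HJ} have a formula for all ideals of finite
colength in dimension two, so for $d=1$ only the form of
Theorem~\ref{th:qo} is new. The multiplier ideals of plane curves are
generated by monomials in maximal contact elements \cite{GGGR,Zh}. The
closest work in higher dimension is Robredo Buces' thesis
\cite[Ch.~6]{Ro}, which describes the multiplier ideals of irreducible
quasi-ordinary hypersurfaces by toroidal resolutions and monomials in the
semi-roots. The use of these monomials in \S\,\ref{s:semigroup} comes from
there, and so does the spirit of Proposition~\ref{p:key}. The log canonical
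threshold and the spectrum of these irreducible germs were computed in
\cite{BGG} and \cite{GG}. Section~\ref{s:general} combines Jung's method
with the perturbation used by Budur \cite{Bu}, whose Euler characteristics
live on a log resolution of $H$ itself. The recursion for $\Phi_m$ is a
weighted analogue of the one for Bhargava's $P$-orderings \cite{Bh,Jo}.

Musta\c t\u a and Srinivas \cite{MS} conjectured that test ideals and
multiplier ideals agree at all exponents for infinitely many primes.
Shibuta \cite{Sh} proved this for polynomials with affinely independent
support, which include the branches $y^n-x^q$. As in that paper, the
nonvanishing of a binomial coefficient is used in the manner of
\cite[\S\,4]{MTW}.

\section{Preliminaries and notation}\label{s:prelim}

Throughout, $f$ is monic of degree $n\ge2$ with distinct roots. Vectors are
compared and rounded coordinatewise, $\one=(1,\dots,1)$, and $\epsilon$ is a
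sufficiently small positive number.

\subsection{Clusters of roots}\label{ss:clusters}

Let $v$ be a real valuation on an algebraically closed field containing the
roots of $f$, and suppose that the roots have nonnegative values. For a root
$\phi$ and $t\ge0$, the rule
\[
 \nu_{\phi,t}\Big(\sum h_k(y-\phi)^k\Big)=\min_k\,(v(h_k)+kt)
\]
defines a valuation with $\nu_{\phi,t}(y-\psi)=\min(t,v(\phi-\psi))$.

A {\it cluster} is a set of roots of the form
$\{\psi\mid v(\psi-\phi)\ge t\}$. Its {\it height} $t(P)$ is the least value
of a difference of two of its elements, and is infinite for a singleton. Its
{\it children} are its maximal proper subclusters. Let $t^-(P)$ be the
height of the parent of $P$, or $0$ if $P$ consists of all the roots. For
$\phi\in P$, the {\it disc} of $P$ is defined by $v(y-\phi)\ge t(P)$, and
the {\it edge} of $P$ is the family of the $\nu_{\phi,t}$ with
$t^-(P)\le t\le t(P)$. When $t(P)$ is finite we write
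$\nu_P=\nu_{\phi,t(P)}$. Thus
$\nu_P(f)=\sum_\psi\min(t(P),v(\phi-\psi))$, the sum being over all roots.

Fix $0<\xi<1$. For a nonzero polynomial $h$ put
\[
 G_h(\phi,t)=\xi\,\nu_{\phi,t}(f)-\nu_{\phi,t}(h)-t,\qquad
 \delta(h)=\sup_{\phi,t}G_h(\phi,t),
\]
and write $G_h(P)$ and $G_h(0)$ for the values at $\nu_P$ and at $t=0$. On
the edge of $P$ the function $G_h$ is convex, with right slope
\begin{equation}\label{eq:slope}
 \xi|P|-1-\#\{\text{roots $\psi$ of $h$ with }v(\psi-\phi)>t\}.
\end{equation}
This is negative for a singleton, so $\delta(h)$ is the largest of the
numbers $G_h(0)$ and $G_h(P)$. Clearly
$\delta(h+h')\le\max(\delta(h),\delta(h'))$ and $\delta(ch)=\delta(h)-v(c)$.

\begin{definition}
We attach to each cluster $P$ a nonincreasing sequence $(s_m(P))_{m\ge0}$,
which is zero for a singleton. For any other $P$, merge the sequences of the
children into one nonincreasing sequence $(s'_m)_{m\ge0}$ and set
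\[
 s_m(P)=\max\big(0,\ s'_m+(t(P)-t^-(P))(\xi|P|-m-1)\big).
\]
For the cluster of all the roots, write $\Phi_m=\Phi_m(\xi)$ for $s_m(P)$.
\end{definition}

By induction $s_m(P)=0$ for $m\ge|P|-1$. For the cusp $y^2-x^3$ we find
$\Phi_0=\max(0,3\xi-3/2)$, which reaches $1$ at $\xi=5/6$.

\begin{lem}\label{l:min}
The number $\Phi_m$ is the minimum of $\delta(h)$ over monic $h$ of degree
$m$. It is attained at a product of factors $y-\phi$ with $f(\phi)=0$.
\end{lem}

\begin{proof}
Let $\delta_P(h)$ be the supremum of $G_h(\phi,t)-G_h(\phi,t^-(P))$ over
$\phi\in P$ and $t\ge t^-(P)$. We claim that $\delta_P(h)\ge s_m(P)$ if
$\deg h\le m$, with equality for some product of $m$ factors $y-\phi$,
$\phi\in P$. This is clear for a singleton. Otherwise, by convexity,
\[
 \delta_P(h)=\max\big(0,\ G_h(P)-G_h(\phi,t^-(P))+\max_Q\delta_Q(h)\big),
\]
where $Q$ runs over the children. By (\ref{eq:slope}),
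$G_h(P)-G_h(\phi,t^-(P))$ is at least $(t(P)-t^-(P))(\xi|P|-m-1)$, with
equality if $h$ has $m$ roots, all in $P$. Next, $\delta_Q(h)$ depends only
on the $m_Q$ roots of $h$ satisfying $v(y-\phi)>t(P)$ for $\phi\in Q$. We
have $\sum m_Q\le m$, so by induction
$\max_Q\delta_Q(h)\ge\max_Qs_{m_Q}(Q)\ge s'_m$. Equality can be achieved by
letting $m_Q$ count the terms coming from $Q$ among
$s'_0,\dots,s'_{m-1}$. This proves the claim.

For the cluster of all the roots, $\delta(h)=G_h(0)+\delta_P(h)$. Finally,
$G_h(0)\ge0$ for monic $h$, with equality for the products in question.
\end{proof}

For such a product, $\delta(h)$ is the maximum of $0$ and of finitely many
strictly increasing affine functions of $\xi$. Hence $\Phi_m$ is continuous
in $\xi$, and strictly increasing where it is positive. In particular
$\floor{\Phi_m}$ jumps exactly where $\Phi_m$ is a positive integer. The
lemma also gives
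\begin{equation}\label{eq:lead}
 \delta(h)\ge\Phi_m-v(c)\quad\text{if $h$ has leading term }cy^m .
\end{equation}
If the $h_m$ are monic of degree $m$ and $\delta(h_m)=\Phi_m$, induction on
the degree yields
\begin{equation}\label{eq:orth}
 \delta\Big(\sum c_mh_m\Big)=\max_m\,(\Phi_m-v(c_m)).
\end{equation}

\subsection{Quasi-ordinary polynomials and multiplier ideals}

Let $R=\CC\{x_1,\dots,x_d\}$ and let $f\in R[y]$ be monic and
quasi-ordinary. By the Abhyankar--Jung theorem its roots lie in
$R'=\CC\{x_1^{1/N},\dots,x_d^{1/N}\}$ for some $N$, and the difference of
two roots is $x^\lambda$ times a unit. The vector $\lambda$ is their
{\it contact}. The contacts of a fixed root with the others are totally
ordered (see \cite{Li,GP}).

A real vector $w\ge0$ defines the monomial valuation $v_w$ on $R'$ with
$v_w(x_i)=w_i$. We add the index $w$ to the objects of
\S\,\ref{ss:clusters} built from $v_w$, and the index $i$ when $w$ is the
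$i$th basis vector $w^{(i)}$. The Galois group $\Gamma$ of $R'$ over $R$
preserves every $\delta_w$. So averaging a monic polynomial of $R'[y]$ over
$\Gamma$ produces a monic polynomial of $R[y]$ and increases no $\delta_w$.

Let $D$ be an effective divisor with real coefficients. The multiplier ideal
$\Jj(D)$ consists of the $h$ such that $\nu(h)+A(\nu)>\nu(D)$ for all
divisorial valuations $\nu$, where $A$ is the log discrepancy
\cite[Ch.~9]{La}. A number $\xi$ is a jumping number of $H=\{f=0\}$ if
$\Jj(\xi H)\ne\Jj((\xi-\epsilon)H)$. Since $\Jj((\xi+1)H)=f\Jj(\xi H)$ and
$1$ is a jumping number, it is enough to consider $\xi<1$. Then
$\Jj(\xi H)$ contains $f$, and we regard it as an ideal of $R[y]$. Its jumps
are those at the points of $H$ above $x=0$. For a Weierstrass polynomial the
origin is the only such point.

\section{Jumping numbers of a quasi-ordinary hypersurface}\label{s:qo}

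Let $P$ be a cluster of finite height for $v_i$. Regarded as series in
$x_i$, its elements have the same terms of exponent less than $t(P)$. We
call their sum $\phi_P$, and we let $r(P)$ be the least common denominator
of the exponents of $x_i$ in $\phi_P$.

\begin{thm}\label{th:qo}
Let $H$ be defined by a monic quasi-ordinary polynomial $f$, irreducible or
not, and let $0<\xi<1$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\xi$ is a jumping number of $H$.
\item[\rm(b)] $\Phi_{m,i}(\xi)$ is a positive integer for some $m$ and $i$.
\item[\rm(c)] There are an index $i$, a cluster $P$ for $v_i$ with
$0<t(P)<\infty$, and an integer $b$ such that
\[
 \sum_{Q\text{ child of }P}(\ceil{\xi|Q|}-1)<b<\xi|P|
 \quad\text{and}\quad \xi\,\nu_P(f)-b\,t(P)\in\frac1{r(P)}\ZZ .
\]
\end{itemize}
\end{thm}

The proof rests on the next proposition, established in \S\,\ref{s:proof}.

\begin{pro}\label{p:key}
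Let $f$ be monic and quasi-ordinary, $0<\xi<1$ and $0\le c_i<1$. Then
\[
 \Jj\Big(\xi H+\sum c_i\{x_i=0\}\Big)
 =\{h\in R[y]\mid\delta_i(h)+c_i<1\text{ for all }i\}.
\]
\end{pro}

\begin{cor}\label{c:basis}
Suppose that for each $m$ there is a monic $h_m\in R[y]$ of degree $m$ with
$\floor{\delta_i(h_m)+c_i}=\floor{\Phi_{m,i}+c_i}$ for all $i$. Then the
elements $h_m\prod_ix_i^{\floor{\Phi_{m,i}+c_i}}$ form an $R$-basis of this
ideal.
\end{cor}

\begin{proof}
They belong to the ideal. By (\ref{eq:lead}), the leading coefficient of any
element of degree $m$ of the ideal is divisible by the corresponding
monomial. Subtract and use induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:qo}]
Let $\Lambda_i=\{h\in R_{(x_i)}[y]\mid\delta_i(h)<1\}$. Multiplication by
$x_l$, $l\ne i$, lowers $\delta_l$ and does not change $\delta_i$. Hence, by
Proposition~\ref{p:key}, $\Lambda_i$ is the localization of $\Jj(\xi H)$ at
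the prime $(x_i)$ of $R$, and $\Jj(\xi H)=R[y]\cap\bigcap_i\Lambda_i$. By
Lemma~\ref{l:min} and averaging, the leading coefficients of the elements of
degree $m$ of $\Lambda_i$ generate the ideal
$(x_i^{\floor{\Phi_{m,i}}})$. Two nested modules with the same ideals of
leading coefficients are equal. So (a) and (b) are equivalent.

Now fix $i$ and write $x=x_i$. We view $f$ over $K=\kappa((x))$, where
$\kappa$ is an algebraically closed field containing the Puiseux series in
the other variables. From here on $\Gamma$ is the Galois group of
$\kappa((x^{1/N}))$ over $K$. The preceding argument shows that (b) holds
for this $i$ exactly when $\{h\in K[y]\mid\delta(h)<1\}$ jumps at $\xi$. Of
the functions $G_h(\phi,t)$ of $\xi$, those with $t=0$ are constant and the
others are strictly increasing. Since $h$ may be multiplied by a power of
$x$, the condition becomes:
\begin{equation}\label{eq:star}
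 \text{there is $h\in K[y]$ with $\delta(h)\in\ZZ$ and $\delta(h)>G_h(0)$.}
\end{equation}

The stabilizer $\Gamma_P$ of a cluster $P$ is the stabilizer of $\phi_P$.
Its fixed field is $K_P=\kappa((x^{1/r(P)}))$. Suppose that $h\in K_P[y]$
has exactly $b-1$ roots in the disc of $P$. In the expansion of $h$ in
powers of $y-\phi_P$, the term of degree $b-1$ computes $\nu_P(h)$.
Therefore
\begin{equation}\label{eq:congr}
 G_h(P)\equiv\xi\,\nu_P(f)-b\,t(P)\pmod{r(P)^{-1}\ZZ}.
\end{equation}

Assume (\ref{eq:star}). Choose $P$ of least height with $G_h(P)=\delta(h)$,
so that $t(P)>0$, and define $b$ as above. By convexity the left slope of
$G_h$ at $P$ is positive, that is, $b<\xi|P|$. The right slope towards a
child $Q$ is at most $0$, so $h$ has at least $\ceil{\xi|Q|}-1$ roots in the
direction of $Q$. Together with (\ref{eq:congr}) this gives (c).

Conversely, assume (c). Put $h_Q=1$ for a singleton $Q$. For any other
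cluster put $h_Q=(y-\phi_Q)^s\prod h_{Q'}$, where $Q'$ runs over the
children of $Q$ and $s$ is chosen so that $\deg h_Q=\ceil{\xi|Q|}-1$. We
have $s\ge0$ because $\sum\deg h_{Q'}<\xi|Q|$. Now set
\[
 \tilde h=(y-\phi_P)^s\prod h_Q ,
\]
where $Q$ runs over the maximal clusters not containing $P$, and $s$ is
chosen so that $\tilde h$ has $b-1$ roots in the disc of $P$. Again $s\ge0$,
by (c). The polynomial $\tilde h$ is fixed by $\Gamma_P$.

By (\ref{eq:slope}), $G_{\tilde h}$ is nonincreasing on the edge of each
cluster that does not contain $P$. Its slope on the edge of $P$ is
$\xi|P|-b>0$. Passing from a cluster containing $P$ to its parent adds
$\xi|Q|-\deg h_Q>0$ to the slope for each sibling $Q$. Thus $G_{\tilde h}$
is maximal at $P$, and it is strictly smaller at $t=0$ and at the conjugates
of $P$ other than $P$. By (c) and (\ref{eq:congr}) we may multiply
$\tilde h$ by a power of $x^{1/r(P)}$ so that $G_{\tilde h}(P)=0$. Then
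$h=\sum_{\sigma\in\Gamma/\Gamma_P}\sigma\tilde h$ lies in $K[y]$ and
satisfies $\delta(h)=G_h(P)=0>G_h(0)$. This is (\ref{eq:star}).
\end{proof}

The proof also shows that the colength of $\Jj(\xi H)$ along $x_i=0$ is
$\sum_m\floor{\Phi_{m,i}(\xi)}$.

\section{The unibranch case in terms of the semigroup}\label{s:semigroup}

\begin{thm}\label{th:semigroup}
Let $H$ be quasi-ordinary and unibranch. Its jumping numbers less than $1$
are the elements less than $1$ of the set {\rm(\ref{eq:main})}.
\end{thm}

We use the following standard facts \cite{Li,GP}. Fix a root $\phi$. Its
contacts with the other roots are $\lambda_1,\dots,\lambda_g$, and each
$x^{\lambda_j}$ occurs in $\phi$. The contact of $\phi$ and $\sigma\phi$ is
$\lambda_j$ when $x^{\lambda_j}$ is the first of these monomials moved by
$\sigma\in\Gamma$. Put $N_j=n_1\cdots n_j$, so that $n=N_je_j$. We have
$n_j\ge2$ and $\gamma_j\equiv\lambda_j\pmod{M_{j-1}}$. Hence the sums
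$\sum_{l\le j}a_l\gamma_l$ with $0\le a_l<n_l$ represent each class of
$M_j/\ZZ^d$ once.

Let $\phi_j$ be the sum of the terms of $\phi$ not divisible by
$x^{\lambda_j}$. Its minimal polynomial $z_j$ is the $j$th {\it semi-root}
and has degree $N_{j-1}$. Each $m\ge0$ can be written uniquely as
$m=\sum_{l\le g}(b_l-1)N_{l-1}+n\floor{m/n}$ with $1\le b_l\le n_l$. With
$\lambda_0=0$, we define
\[
 z^{(m)}=z_1^{b_1-1}\cdots z_g^{b_g-1}f^{\floor{m/n}},\qquad
 \rho_j=\xi e_{j-1}-\floor{m/N_{j-1}}-1,\qquad
 \Psi_j(m)=\sum_{l\le j}\rho_l(\lambda_l-\lambda_{l-1}).
\]
The numbers $N_{j-1}\rho_j$ are nonincreasing in $j$. We call the last
$j\le g$ with $\rho_j>0$ the {\it level} of $m$; the level is $0$ if there
is no such $j$. In this section and in \S\,\ref{s:p}, $\Phi_m$ denotes the
vector
\[
 \Phi_m=\sum_{l=1}^g\max(0,\rho_l)(\lambda_l-\lambda_{l-1}).
\]
It equals $\Psi_j(m)$ for $j$ the level of $m$. The next lemma justifies the
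notation.

\begin{lem}\label{l:semiroots}
For $0<\xi<1$ and $w\ge0$ we have
$\delta_w(z^{(m)})=\Phi_{m,w}=\pair{w,\Phi_m}$. Consequently
\[
 \Jj(\xi H)=\bigoplus_{m\ge0}R\,x^{\floor{\Phi_m}}z^{(m)} .
\]
\end{lem}

\begin{proof}
By continuity we may assume that all $w_i$ are positive. A cluster of height
$\pair{w,\lambda_j}$ has $e_{j-1}$ elements and $n_j$ conjugate children.
Merging $n_j$ equal sequences replaces the index $m$ by $\floor{m/n_j}$.
Since the positive $\rho_j$ come first, the recursion gives
$\Phi_{m,w}=\pair{w,\Phi_m}$.

If $l<j$, the roots of $z_l$ have contact at most $\lambda_{j-1}$ with
$\phi$. If $l\ge j$, exactly $N_{l-1}/N_{j-1}$ of them have contact greater
than $\lambda_{j-1}$, and then the contact is at least $\lambda_j$. The same
holds for $f$, with $l=g+1$. By (\ref{eq:slope}), $G_{z^{(m)},w}$ has slope
$\rho_j$ on the $j$th edge. So its value at $(\phi,\pair{w,\lambda_j})$ is
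$\pair{w,\Psi_j(m)}$, and its maximum is $\pair{w,\Phi_m}$. The last
assertion follows from Corollary~\ref{c:basis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:semigroup}]
From $\rho_j=n_j\rho_{j+1}+n_j-b_j$ we get, by induction on $j$,
\begin{equation}\label{eq:psi}
 \Psi_j(m)=\rho_j\gamma_j+\sum_{l<j}(n_l-b_l)\gamma_l .
\end{equation}
Fix $j\ge1$ and put
\begin{equation}\label{eq:param}
 k=\floor{m/N_j},\qquad b=b_j,\qquad\alpha=\xi e_j-k .
\end{equation}
Then $\rho_j=n_j\alpha-b$ and $\rho_{j+1}=\alpha-1$. So $m$ has level $j$
exactly when $b/n_j<\alpha\le1$. For fixed $k$ and $b$, the sum in
(\ref{eq:psi}) runs over $M_{j-1}/\ZZ^d$ as $b_1,\dots,b_{j-1}$ vary. If
$q_{ij}=0$, the $i$th coordinate of $\Psi_j(m)$ is zero. If $q_{ij}>0$ it is
positive, and it is an integer for some choice of $b_1,\dots,b_{j-1}$ if and
only if $a=(\alpha-b/n_j)q_{ij}$ is an integer. Since
$\xi=(k+\alpha)/e_j$, the theorem follows from Theorem~\ref{th:qo}(b).
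\end{proof}

For a plane branch, in the notation of \cite{Na}, $e_j=m_{j+1}$,
$n_j=m_j/m_{j+1}$ and $q_{1j}=\overline\beta_j/m_{j+1}$. The last two
integers are coprime, so equality never occurs in (\ref{eq:main}), and we
recover the formula of that paper. In higher dimension equality can occur.

\begin{exa}
The polynomial $(y^2-x_1^2x_2(1+x_1))^2-4x_1^5x_2^2$ has the root
$x_1x_2^{1/2}+x_1^{3/2}x_2^{1/2}$. Here $n_1=n_2=2$,
$\gamma_1=(1,\frac12)$ and $\gamma_2=(\frac52,1)$, so
$(q_{11},q_{12},q_{21},q_{22})=(2,5,1,4)$. The jumping numbers less than $1$
are $1/2$, $7/10$, $3/4$ and $9/10$. The first comes from the case of
equality.
\end{exa}

\section{Jumping numbers of an arbitrary hypersurface}\label{s:general}

Let $H$ be any reduced germ, given by a Weierstrass polynomial $f$ over a
small ball $B\subset\CC^d$, and let $0<\xi<1$ be rational. Let
$\pi:B'\to B$ be a projective log resolution of the discriminant and of the
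maximal ideal $\mmm$ of $0\in B$, with relative canonical divisor $K_\pi$.
For $d=2$ we take a sequence of blowings up above $0$. The pull-back of $f$
is quasi-ordinary at every point of $B'$.

For each component $E$ of the resulting normal crossing divisor, the order
of vanishing along $E$ gives numbers $\Phi_{m,E}$. Put
$\Phi_m=\sum_E\Phi_{m,E}E$. Let $Z_m$ be the sum of the $E$ for which
$\Phi_{m,E}$ is a positive integer, and let $Z_m^0$ be the sum of those
among them that lie in $\pi^{-1}(0)$.

We say that $\pi$ is {\it adapted} to $\xi$ if, at each point of $B'$ and
for each $m<n$, one product of $m$ factors $y-\phi$ attains the minimum of
Lemma~\ref{l:min} for all the $E$ through that point. Such resolutions exist
by Lemma~\ref{l:adapted} below.

\begin{thm}\label{th:general}
Let $\pi$ be adapted to $\xi$.

{\rm(i)} If $\xi$ is a jumping number at points of $H\smallsetminus\{0\}$
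arbitrarily near $0$, it is one at $0$. Otherwise
\[
 \dim\frac{\Jj((\xi-\epsilon)H)_0}{\Jj(\xi H)_0}
 =\sum_{m=0}^{n-2}\chi\big(Z_m^0,\Oo_{Z_m^0}(K_\pi+Z_m-\floor{\Phi_m})\big).
\]

{\rm(ii)} Let $H$ be a surface in $\CC^3$. If some $Z_m$ has a component
that is not exceptional, then $\xi$ is a jumping number. If not, $\xi$ is a
jumping number exactly when
\[
 -\sum_{m=0}^{n-2}\big(Z_m\cdot\floor{\Phi_m}+c(Z_m)\big)>0,
\]
where $c(Z_m)$ is the number of connected components of $Z_m$. The left hand
side is then the multiplicity of $\xi$.
\end{thm}

\begin{lem}\label{l:adapted}
Every $\pi$ is dominated by a resolution adapted to $\xi$. For $d=2$ it is
enough to blow up double points of the divisor finitely many times.
\end{lem}

\begin{proof}
Work at a point of $B'$. Let $h$ be a product of fewer than $n$ factors
$y-\phi'$, and let $\phi\ne\psi$ be roots. The contacts of $\phi$ are
totally ordered, so $G_{h,w}(\phi,v_w(\phi-\psi))=\pair{w,\theta}$ for a
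vector $\theta\in\QQ^d$ independent of $w$. If these finitely many vectors,
together with $0$, are totally ordered, then the best $h$ of a given degree
does not depend on $w$.

Take $M$ sufficiently divisible and form the product of the fractional
ideals $(x^{M\theta},x^{M\theta'})$ over all pairs of these indexed vectors,
$0$ included. It depends neither on the numbering of the roots nor on the
local equations of the divisor. So these products glue to a fractional ideal
sheaf on $B'$. On a log resolution of this sheaf each factor is invertible,
which means that the pulled back vectors are totally ordered. For $d=2$ the
sheaf is monomial, and it is resolved by blowing up double points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
The first assertion of (i) follows from coherence. So assume that $\xi$ is
not a jumping number away from $0$. Choose $0<\epsilon\ll\eta\ll1$ and put
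\[
 J_0=\Jj(f^{\xi-\epsilon}),\qquad J_1=\Jj(f^{\xi-\epsilon}\mmm^\eta).
\]
Then $\Jj(\xi H)\subset J_1$, and we claim equality. Consider a divisor
$\nu$ on a fixed log resolution of $f$ and $\mmm$. If $\nu(\mmm)>0$, then
$\eta\nu(\mmm)\ge\epsilon\nu(f)$, so the condition that $\nu$ imposes on
$J_1$ implies the one for $\Jj(\xi H)$. If $\nu(\mmm)=0$, the condition can
be tested away from the origin, where $J_0=\Jj(\xi H)$. This proves the
claim.

Write $\mmm\Oo_{B'}=\Oo_{B'}(-F)$. Let $J'_0\supset J'_1$ be the multiplier
ideals on $B'\times\CC$ of the pull-backs of $f^{\xi-\epsilon}$ and
$f^{\xi-\epsilon}\mmm^\eta$. By the birational transformation rule and local
vanishing \cite[9.2.33, 9.4.1]{La}, the sheaf $J'_a(K_\pi)$ has direct image
$J_a$ and no higher direct images, for $a=0,1$. Both ideals contain $f$, so
$\mathcal Q=J'_0/J'_1$ is a coherent sheaf on $B'$, represented by
polynomials in $y$ of degree less than $n$. It follows that
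$\mathcal Q(K_\pi)$ has direct image $J_0/J_1$ and no higher direct images.

Filter $\mathcal Q$ by the degree in $y$. At a point of $B'$, let $h_m$ be
the average over $\Gamma$ of the product provided by adaptedness. For
$m\ge n$ put $h_m=y^{m-n+1}h_{n-1}$. At the exponent $\xi-\epsilon$, the
numbers $\delta_E(h_m)$ and $\Phi_{m,E}(\xi-\epsilon)$ are both zero if
$\Phi_{m,E}(\xi)=0$. Otherwise both are less than $\Phi_{m,E}(\xi)$ and tend
to it as $\epsilon\to0$. Hence Corollary~\ref{c:basis} applies to $J'_0$ and
to $J'_1$. Their leading coefficients in degree $m$ form the sheaves
\[
 \Oo_{B'}(Z_m-\floor{\Phi_m})\quad\text{and}\quad
 \Oo_{B'}(Z_m-Z_m^0-\floor{\Phi_m}).
\]
So the graded pieces of $\mathcal Q$ are the
$\Oo_{Z_m^0}(Z_m-\floor{\Phi_m})$, and (i) follows by additivity of $\chi$.

Let $d=2$. Above $B\smallsetminus\{0\}$ the polynomial $f$ is
quasi-ordinary. By Theorem~\ref{th:qo}, the first case of (i) occurs exactly
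when some $Z_m$ has a component that is not exceptional. In the other case
$Z_m=Z_m^0$ is a disjoint union of trees of rational curves, and
$K_\pi+Z_m$ restricts to its canonical sheaf. By Riemann--Roch the $m$th
term of (i) is $-Z_m\cdot\floor{\Phi_m}-c(Z_m)$.
\end{proof}

\begin{exa}
Let $H$ be the cone over a smooth plane curve of degree $n$, projected
generically. One blowing up is adapted. On its exceptional curve $E$ we have
$\Phi_{m,E}=\max(0,\xi n-m-1)$, and the other coefficients of $\Phi_m$ are
less than $1$. For $\xi=k/n$ the formula gives the expected multiplicity
$\sum_{m\le k-2}(k-m-2)=\binom{k-1}2$.
\end{exa}

\section{The unibranch formula in positive characteristic}\label{s:p}

Let $\Bbbk$ be algebraically closed of characteristic $p$ and let
$R=\Bbbk[[x_1,\dots,x_d]]$. Let $N$ be prime to $p$, and let
$\phi\in\Bbbk[[x_1^{1/N},\dots,x_d^{1/N}]]$ be a nonunit whose distinct
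conjugates differ by monomials times units. Let $f$ be its minimal
polynomial. Every plane branch of multiplicity prime to $p$ is of this form.
The notation and the computations of \S\,\ref{s:semigroup} use only the
action of $\Gamma$, and remain valid.

For $0\le\xi<1$, define $J(\xi)$ as the ideal given by the inequalities
$\delta_i<1$, and extend by $J(\xi+1)=fJ(\xi)$. The $\rho_j$ do not change
when $(m,\xi)$ is replaced by $(m+n,\xi+1)$. Hence for all $\xi$
\begin{equation}\label{eq:J}
 J(\xi)=\bigoplus_{m\ge n\floor\xi}R\,x^{\floor{\Phi_m(\xi)}}z^{(m)} .
\end{equation}
This is the formula for the multiplier ideal in Lemma~\ref{l:semiroots}.

Let $C$ be the Cartier operator on $R[y]$ with respect to
$dx_1\wedge\dots\wedge dx_d\wedge dy$. The test ideal $\tau(f^\xi)$ is the
increasing union of the ideals $C^e(f^{\ceil{p^e\xi}}R[y])$, and its jumps
are the $F$-jumping numbers \cite{BMS}.

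\begin{thm}\label{th:p}
Let $L$ be the least common multiple of the $n_j$ and the $q_{ij}$, taken
over the pairs $(i,j)$ with $q_{ij}\ge2$. Suppose that $p\nmid L$. Then
$\tau(f^\xi)=J(\xi)$ for all $\xi>0$ if and only if $p\equiv1\pmod L$. In
that case the $F$-jumping numbers less than $1$ are given by
{\rm(\ref{eq:main})}.
\end{thm}

For the remaining primes no formula in terms of the semigroup can hold in
general. For $p\equiv19\pmod{20}$, the branches $x^5+y^4$ and
$x^5+y^4+x^3y^2$ already have different $F$-pure thresholds; see
\cite[\S\,4]{MTW} and \cite{He}. The necessity of the congruence comes from
the following lemma.

\begin{lem}\label{l:arith}
Let $n,q\ge2$ be integers, let $D=\lcm(n,q)$, and let $u$ be prime to $D$.
Let $\mathcal A\subset\QQ/\ZZ$ be the set of classes of the numbers
$a/q+b/n\le1$ with integers $a,b\ge1$. Suppose that
$u\mathcal A\subset\mathcal A$, or that $q>n$ and
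$u\mathcal A\subset\mathcal A\cup\frac1n\ZZ$. Then $u\equiv1\pmod D$.
\end{lem}

\begin{proof}
If $q=n$, the complement of $\mathcal A$ in $\frac1n\ZZ/\ZZ$ is the class of
$1/n$, and we are done. Otherwise, by symmetry, we may assume $q>n$. Then
$u$ preserves the complement $U$ of $\mathcal A\cup\frac1n\ZZ$ in
$\frac1D\ZZ/\ZZ=\ZZ/D$. Put $n'=D/q$ and $q'=D/n$. Each integer in $[1,D]$
is uniquely $an'-bq'$ with $0\le a<q'$, and it lies in $U$ exactly when
$a\ge1$ and $b\ge0$. So $U$ is the union of the progressions
\[
 U_b=\{an'-bq'\mid bq'/n'<a<q'\},\qquad0\le b<n',
\]
one in each class modulo $n'$. Since $q'>n'$, they are nonempty and have
distinct lengths. Hence $u$ preserves each of them, and
$u\equiv1\pmod{n'}$.

Use $U_{n-1}$ if $\gcd(n,q)=1$, and $U_0$ otherwise. In both cases we find
that $u$ preserves a set $\{1,\dots,\ell\}$ modulo $q$, with
$1\le\ell<q/2$. Let $u_0\le\ell$ be the residue of $u$. If $u_0\ge2$, the
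first multiple $ku_0$ exceeding $\ell$ has $k\le\ell$ and
$ku_0\le2\ell<q$, a contradiction. So $u\equiv1\pmod q$.

Now $u$ acts on the class of $1$ modulo $n'$ as the translation by $u-1$. It
preserves a nonempty progression of difference $n'$ which is a proper subset
of this class. Therefore $u\equiv1\pmod D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:p}]
For $0\le j\le g$ and $w\ge0$ put
\[
 |h|^\xi_{w,j}=\pair{w,\one}-G_{h,w}(\phi,\pair{w,\lambda_j}),\qquad
 |h|^\xi_w=\min_j|h|^\xi_{w,j}.
\]
Thus $J(\xi)$ consists of the multiples $h$ of $f^{\floor\xi}$ with
$|h|^\xi_w>0$ for $w=w^{(1)},\dots,w^{(d)}$. Moreover
$|x^uz^{(m)}|^\xi_{w,j}=\pair{w,u+\one-\Psi_j(m)}$.

Substitute $y=\phi_j+x^{\lambda_j}T$, with $\phi_0=0$. Then
$dx_1\wedge\dots\wedge dx_d\wedge dy$ is $x^{\one+\lambda_j}T$ times the
logarithmic volume form in $x$ and $T$. The Cartier operator on forms is
independent of the coordinates and commutes with separable extensions.
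Therefore, with $\mu$ running over $\frac1N\ZZ^d$,
\begin{equation}\label{eq:cartier}
 x^{\one+\lambda_j}T\,h=\sum c_{\mu,s}x^\mu T^s\quad\text{implies}\quad
 x^{\one+\lambda_j}T\,C(h)=\sum c_{p\mu,ps}^{1/p}\,x^\mu T^s .
\end{equation}
It follows that
\begin{equation}\label{eq:ineq}
 |C(h)|^\xi_{w,j}\ge\tfrac1p\,|h|^{p\xi}_{w,j}.
\end{equation}
In particular $C(J(p\xi))\subset J(\xi)$, and so
$\tau(f^\xi)\subset J(\xi)$. Equality for all $\xi$ is equivalent to
\begin{equation}\label{eq:onto}
 C(J(p\xi))=J(\xi)\quad\text{for all }\xi>0.
\end{equation}
Indeed, the test ideals satisfy this relation. Conversely (\ref{eq:onto})
gives, for large $e$,
\[
 J(\xi)=J(\xi+p^{-e})=C^e(J(p^e\xi+1))
 \subset C^e(f^{\floor{p^e\xi}+1}R[y])\subset\tau(f^\xi).
\]

\smallskip
{\it The congruence is sufficient.} By periodicity we may take $\xi\le1$,
and (\ref{eq:onto}) is clear at $\xi=1$. We descend through the jumps of
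$J$. Let $\xi_0\le1$ be a jump at which (\ref{eq:onto}) holds. It is enough
to prove it at $\xi=\xi_0-\epsilon$, with $\xi$ irrational, since the image
can only grow when the exponent decreases further.

Put $\zeta_m=x^{\floor{\Phi_m(\xi)}}z^{(m)}$. Modulo $J(\xi_0)$, the
$R$-module $J(\xi)$ is generated by the $\zeta_m$ with $m$ in a set $S$. If
$\xi_0<1$, then $S$ consists of the $m$ for which a coordinate of
$\Phi_m(\xi_0)$ is a positive integer. If $\xi_0=1$, then
$S=\{0,\dots,n-1\}$. In this case $C(x^{(p-1)\one}z^{(pn-1)})$ is a monic
element of $C(J(p\xi))$ of degree $n-1$. It can replace $\zeta_{n-1}$, so we
drop $n-1$ from $S$. Now every $m\in S$ has positive level, the same at
$\xi$ as at $\xi_0$.

Attach to $x^uz^{(m)}$ the vector $\theta=u+\one-\Phi_m(\xi)$. For $m$ of
positive level, $\theta$ determines $u$ and $m$. Indeed, by (\ref{eq:psi})
the coefficient of the irrational number $\xi$ in $\Phi_m$ is
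$e_{j-1}\gamma_j$, which determines the level $j$ and hence
$k=\floor{\xi e_j}$. The class of $\theta$ modulo $\ZZ^d$ then determines
$b_1,\dots,b_j$. Choose $w$, with positive coordinates, taking distinct
values on these countably many vectors.

Fix $m\in S$ of level $j$. Let $\theta$ be the vector of $\zeta_m$, and
define $k,b,\alpha$ by (\ref{eq:param}) at $\xi_0$. Let $b'$ be the least
positive residue of $pb$ modulo $n_j$. If $\xi_0=1$, then $\alpha=1$. If
$\xi_0<1$, then $\alpha=a/q_{ij}+b/n_j$ for some $i$ with $q_{ij}\ge2$, and
the congruence gives $b'=b$. In both cases $(p-1)\alpha$ is an integer, and
\begin{equation}\label{eq:digits}
 b'<n_j\alpha,\qquad0\le(pb-b')/n_j\le(p-1)\alpha\le p-1 .
\end{equation}

Consider the integers $m'$ with $\floor{m'/N_j}=k'=pk+(p-1)\alpha$ and $j$th
digit $b'_j=b'$. At the exponent $p\xi_0$ they have level $j$ and the same
parameter $\alpha$. By (\ref{eq:psi}),
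$p\Phi_m(\xi_0)-\Phi_{m'}(p\xi_0)$ is congruent modulo $M_{j-1}$ to
\[
 (p-1)\alpha\,n_j\gamma_j-(pb-b')\gamma_j\in M_{j-1}.
\]
So the lower digits of $m'$ can be chosen to make this difference integral.
Then $u'=p\theta-\one+\Phi_{m'}(p\xi)$ is an integral vector. Since all
coordinates of $\theta$ are positive, $u'\ge\floor{\Phi_{m'}(p\xi)}$. Also
$k'=\floor{p\xi e_j}$, whence $m'\ge n\floor{p\xi}$. Thus
$h=x^{u'}z^{(m')}$ lies in $J(p\xi)$, and $|h|^{p\xi}_w=p\pair{w,\theta}$.

Substitute $y=\phi_j+x^{\lambda_j}T$. Up to monomials in $x$ and nonzero
constants, the value at $x=0$ of $z_l$ is $1$ for $l<j$, is $T$ for $l=j$,
and is $(T^{n_j}-c)^{N_{l-1}/N_j}$ for $l>j$, where $c\in\Bbbk^*$ and
$z_{g+1}=f$. Hence, up to a nonzero constant,
\[
 x^{\one+\lambda_j}T\,h=x^{p\mu}\big(T^{b'}(T^{n_j}-c)^{pk+(p-1)\alpha}
 +\text{terms vanishing at }x=0\big),
\]
where $\mu=\theta+\xi e_{j-1}\gamma_j\in\frac1N\ZZ^d$. The coefficient of
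$T^{pb}$ in $T^{b'}(T^{n_j}-c)^{(p-1)\alpha}$ is a power of $-c$ times
$\binom{(p-1)\alpha}{(pb-b')/n_j}$. It is nonzero by (\ref{eq:digits}). So
(\ref{eq:cartier}) gives $|C(h)|^\xi_{w,j}=\pair{w,\theta}$, and by
(\ref{eq:ineq}) we get $|C(h)|^\xi_w=\pair{w,\theta}$.

Furthermore $\deg C(h)+1\le(m'+1)/p<\xi_0n$, so only indices of positive
level occur in the expansion of $C(h)$. By (\ref{eq:orth}) and the choice of
$w$, $C(h)$ is a nonzero constant times $\zeta_m$ plus terms on which
$|\cdot|^\xi_w$ is larger. Do this for each $m\in S$. The matrix of the
coefficients of the $\zeta_m$, $m\in S$, in the resulting elements is
triangular at $x=0$ with nonzero diagonal. It is therefore invertible over
$R$. Since $J(\xi_0)\subset C(J(p\xi))$, this proves (\ref{eq:onto}) at
$\xi$.

\smallskip
{\it The congruence is necessary.} Assume (\ref{eq:onto}). Fix $i$ and a
maximal run $j_1\le j\le j_2$ of indices on which $\lambda_{j,i}$ is
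constant and positive. Put
\[
 \tilde n=n_{j_1}\cdots n_{j_2},\qquad
 \tilde q=r_{ij_1}\tilde n\gamma_{j_1,i}=q_{ij_1}\tilde n/n_{j_1},\qquad
 e=e_{j_2}.
\]
Both $\tilde n$ and $\tilde q$ are prime to $p$. For $j>j_1$ in the run we
have $\gamma_{j,i}=n_{j_1}\cdots n_{j-1}\gamma_{j_1,i}$ and
$r_{ij}=r_{ij_1}\tilde n/\gcd(\tilde n,\tilde q)$. So all the $n_j$ and
$q_{ij}$ of the run divide $D=\lcm(\tilde n,\tilde q)$. If $\tilde q=1$, the
run has one element, with $q_{ij}=1$. It therefore suffices to show that
$p\equiv1\pmod D$ when $\tilde q\ge2$. Let $\mathcal A$ be the set of
Lemma~\ref{l:arith} for $\tilde n$ and $\tilde q$.

The $i$th coordinate $\Psi(m)$ of $\Psi_j(m)$ is the same for all $j$ in the
run. Call $\xi$ {\it active} if, for some $m\ge n\floor\xi$, the numbers
$\Psi(m)$ and $\Phi_{m,i}$ are equal to the same positive integer. Write
$\floor{m/N_{j_1-1}}+1=k\tilde n+b$ with $1\le b\le\tilde n$, and put
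$\alpha=\xi e-k$. Then $\Psi(m)=\Phi_{m,i}$ if and only if
$\rho_{j_1}\ge0\ge\rho_{j_2+1}$, that is, $b/\tilde n\le\alpha\le1$. By
(\ref{eq:psi}),
\[
 \Psi(m)=\frac{(\alpha-b/\tilde n)\,\tilde q}{r_{ij_1}}
 +\sum_{l<j_1}(n_l-b_l)\gamma_{l,i}.
\]
So $\xi$ is active if $\xi e\in\mathcal A$ and $\xi<1$. Conversely, if $\xi$
is active, then $\xi e\in\mathcal A\cup\frac1{\tilde n}\ZZ$. If
$\lambda_{j_1-1,i}=0$, the sum vanishes, and the positivity of $\Psi(m)$
forces $\xi e\in\mathcal A$. If $\lambda_{j_1-1,i}>0$, then
$\tilde q>\tilde n$, because
$\gamma_{j_1,i}>n_{j_1-1}\gamma_{j_1-1,i}\ge1/r_{ij_1}$.

Let $0<\alpha<1$ represent an element of $\mathcal A$. Then $\xi_0=\alpha/e$
is active, say by means of $m$, and $p\xi_0\notin\ZZ$. Put
$\xi=\xi_0-\epsilon$ and $w=w^{(i)}$, and let $j$ be in the run. The element
$\zeta_m$ of $J(\xi)$ satisfies $|\zeta_m|^{\xi_0}_{w,j}=0$. Write
$\zeta_m=C(h)$ with $h\in J(p\xi)$. By (\ref{eq:ineq}),
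$|h|^{p\xi_0}_{w,j}\le0$. So some summand $c\,z^{(m')}$ of $h$ in
(\ref{eq:J}) has $v_i(c)+1\le\Psi(m')$ at the exponent $p\xi_0$. On the
other hand, $h\in J(p\xi_0-p\epsilon)$ gives
$v_i(c)+1\ge\Phi_{m',i}(p\xi_0)\ge\Psi(m')$. Equality holds throughout, and
$p\xi_0$ is active.

Thus $p\mathcal A\subset\mathcal A$, or else $\tilde q>\tilde n$ and
$p\mathcal A\subset\mathcal A\cup\frac1{\tilde n}\ZZ$.
Lemma~\ref{l:arith} gives $p\equiv1\pmod D$.
\end{proof}

\section{The proof of Proposition~\ref{p:key}}\label{s:proof}

Let $X=\Spec R[y]$ and $X'=\Spec R'[y]$. Extend a divisorial valuation $\nu$
of $X$ to $X'$, and put $w_i=\nu(x_i)$. The finite map $X'\to X$ is crepant
for the reduced divisors defined by $x_1\cdots x_d$. For any root $\phi$,
the reduced divisor of $x_1\cdots x_d(y-\phi)$ on $X'$ has simple normal
crossings. Hence (see \cite[2.31 and the proof of 5.20]{KM})
\begin{equation}\label{eq:A}
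 A(\nu)\ge w_1+\dots+w_d+\nu(y-\phi),
\end{equation}
with equality if $\nu$ is monomial in the $x_i^{1/N}$ and $y-\phi$.

Write $\nu_{w,\phi,t}$ for the valuation $\nu_{\phi,t}$ built from $v_w$.
Given $h\in R[y]$ and a root $\phi$, put
\[
 \Theta_\phi(w,t)=\nu_{w,\phi,t}(h)+\sum_i(1-c_i)w_i+t
 -\xi\,\nu_{w,\phi,t}(f),\qquad w\ge0,\ t\ge0 .
\]
Then $\Theta_\phi(w^{(i)},t)=1-c_i-G_{h,i}(\phi,t)$. For rational $t$ the
valuation $\nu_{w^{(i)},\phi,t}$ is divisorial, with log discrepancy $1+t$.
Since $\delta_i(h)$ is attained at a rational $t$, the elements of the
multiplier ideal satisfy $\delta_i(h)+c_i<1$.

Conversely, assume these $d$ inequalities.

\smallskip
{\it Claim.} $\Theta_\phi(w,t)>0$ whenever $(w,t)\ne0$.

\smallskip
Let $\mu_0=0$ and let $\mu_1<\dots<\mu_s$ be the contacts of $\phi$ with the
other roots. The orthant is covered by the cones
\[
 \pair{w,\mu_l}\le t\le\pair{w,\mu_{l+1}}\quad(0\le l<s)
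 \qquad\text{and}\qquad t\ge\pair{w,\mu_s}.
\]
On each of them $\nu_{w,\phi,t}(f)$ is linear, while $\nu_{w,\phi,t}(h)$ is
a minimum of linear forms. So $\Theta_\phi$ is superadditive on each cone.
The $l$th cone is spanned by the vectors $(w^{(i)},\mu_{l,i})$ and
$(w^{(i)},\mu_{l+1,i})$. The last cone is spanned by the
$(w^{(i)},\mu_{s,i})$ and by $(0,1)$. We have $\Theta_\phi(w^{(i)},t)>0$ by
assumption, and $\Theta_\phi(0,1)\ge1-\xi>0$. The claim follows.

\smallskip
Now let $\nu$ be any divisorial valuation, and choose the root $\phi$ for
which $t=\nu(y-\phi)$ is largest. For every root $\psi$, the difference
$\phi-\psi$ is zero or a monomial times a unit, so the choice of $\phi$
gives $\nu(y-\psi)=\min(t,v_w(\phi-\psi))$. Therefore
$\nu(f)=\nu_{w,\phi,t}(f)$. Expanding $h$ in powers of $y-\phi$ gives
$\nu(h)\ge\nu_{w,\phi,t}(h)$. With (\ref{eq:A}) we obtain
\[
 \nu(h)+A(\nu)-\xi\nu(f)-\sum c_iw_i\ge\Theta_\phi(w,t).
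\]
The right hand side is positive unless $(w,t)=0$. In that case $\nu(f)=0$,
and the left hand side is at least $A(\nu)>0$. Hence $h$ belongs to the
multiplier ideal. \qed

\end{document}
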